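\documentclass[3p,times,onecolumn,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{sort&compress}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\begin{frontmatter}
\title{Existence and Non-existence of Multi-Lumps in Spatial-Symmetric and General Fourth-Order Dispersive Wave Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the polynomial solutions of all two-variable Hirota equations whose symbol is the sum of a quartic form and a nondegenerate quadratic form with no common factor. The outcome depends only on the quadratic invariant $I$ of the quartic. If $I\neq0$, every polynomial solution has degree at most three, and no higher-order lump exists. If $I=0$ and the first-order lump is nonsingular, there are nonsingular lumps of every order, with patterns given by the roots of Adler--Moser polynomials. This case includes Hietarinta's equation. For a recently proposed (3+1)-dimensional spatial-symmetric model, we conclude that travelling multi-lumps exist exactly when one of its two fourth-order terms drops out, apart from an explicit parameter set of codimension two.
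\end{abstract}
\end{frontmatter}

\section{Introduction}

Lumps are coherent structures that decay algebraically in all directions of a plane and keep their shape as they travel. In Hirota's method \cite{hirota} they arise as logarithmic derivatives of positive polynomials. Quadratic polynomials, which give first-order lumps, solve many bilinear equations, integrable or not \cite{mazhou}. Examples are the spatial-symmetric Hirota--Satsuma--Ito and KP models \cite{mahsi,makp} and extensions of Hietarinta's equation \cite{manukure}. Higher-order lumps are best understood for the Boussinesq equation, which governs the travelling waves of KP-I. There they occur in every degree $n(n+1)$ \cite{gps,clarkson,yang}, and Liu, Wei and Yang proved that no other degree is possible \cite{lwy}.

Recently, Singh, Tripathi, Manikandan and Sakkaravarthi \cite{singh} proposed the generalized spatial-symmetric nonlinear dispersive wave (GSSNDW) model
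\begin{equation}\label{model}
\begin{aligned}
&\alpha_1(u_{xt}+6u_xv_x+6u_{xx}v)+\alpha_2u_{xxxx}+\alpha_3u_{xx}\\
&\quad+\beta_1(u_{yt}+6u_yw_y+6u_{yy}w)+\beta_2u_{yyyy}+\beta_3u_{yy}\\
&\quad+\gamma_1(u_{zt}+6u_zr_z+6u_{zz}r)+\gamma_2u_{zzzz}+\gamma_3u_{zz}=0,
\end{aligned}
\end{equation}
with $v_y=u_x$, $w_x=u_y$ and $r_x=u_z$. They found its first-order lump and, under the constraint $\beta_1+\gamma_1=0$, lumps of second and third order. That constraint removes one fourth-order term and leaves the Boussinesq equation. It remained open whether multi-lumps exist when both terms are present.

We treat this question for the general equation
\begin{equation}\label{gen}
P(D)F\cdot F=0,\qquad P=Q+G,\qquad Q(s,r)=\sum_{i=0}^4q_is^{4-i}r^i,
\end{equation}
where $G$ is a nondegenerate quadratic form having no factor in common with $Q$. Our main result is that, whenever the first-order lump is nonsingular, \emph{higher-order lumps exist if and only if}
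\begin{equation}\label{inv}
I:=12q_0q_4-3q_1q_3+q_2^2=0,
\end{equation}
\emph{and they then exist in every order.} We also classify all polynomial solutions in both cases. Up to complex linear changes, the quartics with $I=0$ are $s^4$, $s^3r$ and $s^4-sr^3$. They give the Boussinesq, Hirota--Satsuma and Hietarinta equations, known from the three-soliton and Painlev\'e tests \cite{hietarinta,grh}. Those tests concern general solutions and do not decide whether a special polynomial solution exists. We know of no earlier non-existence theorem for $I\ne0$, and of no construction in all orders for Hietarinta's equation.

Section 2 gives the first-order lump and an identity that holds on the zero curve of $F$. In Section 3 this identity first excludes higher-order lumps for $I\neq0$ and then produces them for $I=0$. Section 4 contains the conclusions.

\section{The Method and First-order Lump-wave Solution}

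\subsection{Bilinear form and first-order lump}

Following \cite{singh}, take $\alpha_2=\alpha_1$, $\beta_2=\beta_1$, $\gamma_2=\gamma_1$, $\xi=x-ct$, $\eta=y+z$, and
\[
u=2(\ln F)_{\xi\eta},\qquad v=2(\ln F)_{\xi\xi},\qquad w=r=2(\ln F)_{\eta\eta}.
\]
Then (\ref{model}) has the bilinear form
\begin{equation}\label{bil}
\left(\alpha_1D_\xi^4+\chi_1D_\eta^4+\chi_2D_\xi^2+\chi_3D_\eta^2-c\chi_1D_\xi D_\eta\right)F\cdot F=0,
\end{equation}
where $\chi_1=\beta_1+\gamma_1$, $\chi_2=\alpha_3-c\alpha_1$ and $\chi_3=\beta_3+\gamma_3$. This is a special case of (\ref{gen}). Until Section \ref{sec:app} we work with (\ref{gen}) and reuse the Latin letters of (\ref{model}).

A complex linear change of variables multiplies $I$ by a nonzero constant. We may therefore choose coordinates $z,w$ in which
\begin{equation}\label{normal}
\big(Q(D_z,D_w)-12D_zD_w\big)F\cdot F=0,\qquad q_0q_4\ne0.
\end{equation}
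The condition $q_0q_4\neq0$ says that $Q$ and $G$ have no common factor. If $P$ is real and $G$ is definite, we change the sign of $P$ if necessary and take $w=\bar z$, so that $q_{4-i}=\bar q_i$. In this setting a \emph{lump} is a nonconstant polynomial solution that is positive on the real plane. It has \emph{higher order} if its degree exceeds two. Substitution shows that
\begin{equation}\label{first}
F=zw+q_2/6
\end{equation}
solves (\ref{normal}). This first-order lump is nonsingular exactly when $q_2>0$.

\subsection{An identity on the zero curve}

We now compute in closed form the compatibility condition of the Painlev\'e test \cite{wtc}. Let $F=(x-\psi(y))e^{g}$ with $\psi$ and $g$ holomorphic, and put $B=P(D)F\cdot F$. We do not assume $B=0$. Consider a point of the curve $F=0$ that is non-characteristic, meaning $Q(\nabla F)\ne0$.

Move this point to the origin, replace $x$ by $x-\psi'(0)y$, and divide $P$ by its coefficient of $s^4$. Then divide $F$ by $e^{\hat g}$, where $\hat g$ is the second-order Taylor polynomial of $g$. The last step leaves $Q$ unchanged, alters $G$, and adds to $P$ the constant $\delta=e^{-2\hat g}P(D)e^{\hat g}\cdot e^{\hat g}$. These steps multiply $B$ and $I$ by nonvanishing factors. We now have $q_0=1$ and
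\begin{gather*}
F=F_0+f,\qquad F_0=x+\tfrac12\kappa y^2+\tfrac16\lambda y^3,\\
P=Q+G+\delta,\qquad G=e_0s^2+(e_1+2q_4\lambda)sr+e_2r^2,
\end{gather*}
where $f$ vanishes to fourth order at the origin. Write $\langle\Phi\rangle=\Phi(\partial_x,\partial_y)f(0)$ and $f_{ij}=\langle s^ir^j\rangle$. For any polynomial $R(s,r)$ of degree at most four,
\begin{equation}\label{three}
R(\partial)B(0)=R(\partial)B_0(0)+2\langle\mathcal DR\cdot P\rangle+R(\partial)[Q(D)f\cdot f](0).
\end{equation}
Here $\mathcal D=D_s+\frac\kappa2D_r^2+\frac\lambda6D_r^3$ acts on symbols; the middle term is checked by taking $f=e^{sx+ry}$. The function $B_0=P(D)F_0\cdot F_0$ equals
\begin{align*}
B_0={}&2(3q_4\kappa^2-q_3\lambda-e_0)-e_1(2\kappa y+\lambda y^2)+\delta F_0^2\\
&+e_2\left(2\kappa x+2\lambda xy-\kappa^2y^2-\tfrac23\kappa\lambda y^3-\tfrac16\lambda^2y^4\right).
\end{align*}
Put $U=Q-sQ_s$ and $W=rQ_s$. Taking $R=1,s,r$ in (\ref{three}) shows that, modulo $B(0)$, $B_x(0)$ and $B_y(0)$,
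\begin{equation}\label{low}
e_0\equiv3q_4\kappa^2-q_3\lambda,\qquad\langle U\rangle\equiv-\kappa e_2,\qquad\langle W\rangle\equiv-\kappa e_1.
\end{equation}

Next we choose $R=Q+\kappa R_3+\kappa^2R_2+G$, with
\begin{align*}
R_3&=(2q_2-q_1^2)s^3+(3q_3-q_1q_2)s^2r+(4q_4-q_1q_3)sr^2-q_1q_4r^3,\\
R_2&=(q_2^2-2q_1q_3+2q_4)s^2+(q_2q_3-3q_1q_4)sr+q_2q_4r^2.
\end{align*}
Let $K(\Phi)=D_sR_3\cdot\Phi+D_r^2Q\cdot\Phi$. Comparison of coefficients gives
\begin{gather*}
D_sR_3\cdot Q+\tfrac12D_r^2Q\cdot Q=0,\qquad D_sR_2\cdot Q+\tfrac12D_r^2R_3\cdot Q=0,\\
K(r^2)=2Q-q_1W,\qquad K(sr)=sQ_r+q_1U,\\
K(s^2)=(4q_2-q_1^2)s^4+6q_3s^3r+(8q_4+q_1q_3)s^2r^2+2q_1q_4sr^3,\\
\tfrac12D_r^2R_2\cdot Q+3q_4K(s^2)=IY_1-q_2q_4U,\\
\tfrac16D_r^3R_3\cdot Q-q_3K(s^2)+2q_4K(sr)=IY_2+(q_2q_3-q_1q_4)U-q_2q_4W,
\end{gather*}
where $Y_1=q_2s^4+2q_3s^3r+3q_4s^2r^2$ and $Y_2=-q_1s^4+q_3s^2r^2+2q_4sr^3$. By the first line, $\mathcal DR\cdot P$ has degree at most four. Its quartic part is
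\[
\tfrac12\kappa^3D_r^2R_2\cdot Q+\tfrac16\kappa\lambda D_r^3R_3\cdot Q+\kappa K(G).
\]
For the last term of (\ref{three}), we use that the part of $Q(k+l)Q(k-l)$ of degree four in each of $k,l\in\mathbb C^2$ is
\[
I(k_1l_2-k_2l_1)^4-10Q(k)Q(l)+\big(l\cdot\nabla Q(k)\big)\big(k\cdot\nabla Q(l)\big).
\]
With $J=f_{40}f_{04}-4f_{31}f_{13}+3f_{22}^2$, that term therefore equals
\[
2IJ-10\langle Q\rangle^2+\langle sQ_s\rangle^2+2\langle sQ_r\rangle\langle rQ_s\rangle+\langle rQ_r\rangle^2 .
\]
Set $\Omega=\kappa^4q_2q_4e_2+\kappa^2\lambda\,[q_2q_4e_1-(q_2q_3-q_1q_4)e_2]$. By (\ref{low}) and $sQ_s+rQ_r=4Q$, the three terms of (\ref{three}) are congruent to
\begin{gather*}
2I\delta\kappa^2-2\kappa^2e_2^2-2\Omega,\\
2I\langle\kappa^3Y_1+\kappa\lambda Y_2\rangle+2\Omega+2\kappa e_1\langle sQ_r\rangle+4\kappa e_2\langle Q\rangle,\\
2IJ+2\kappa^2e_2^2-2\kappa e_1\langle sQ_r\rangle-4\kappa e_2\langle Q\rangle.
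\end{gather*}
Adding them proves the following.

\begin{lemma}\label{lem:id}
In the above normalization,
\begin{equation}\label{id}
R(\partial)B(0)\equiv2I\,\mathcal C,\qquad\mathcal C=J+\delta\kappa^2+\langle\kappa^3Y_1+\kappa\lambda Y_2\rangle.
\end{equation}
The congruence is modulo $B(0)$, $B_x(0)$, $B_y(0)$, with multipliers polynomial in the coefficients of $P$ and the Taylor coefficients of $F$.
\end{lemma}

\subsection{The leading part of a polynomial solution}\label{sec:lead}

Let $F\ne0$ be a polynomial solution of (\ref{normal}). Give $z$ and $w$ the weights $1$ and $\omega$, where $1/3<\omega<3$. The operator $D_zD_w$ lowers the weight less than any term of $Q(D)$ does. Hence the top part $F_\omega$ of $F$ satisfies $(\ln F_\omega)_{zw}=0$, and so it is a monomial. Since no edge of the Newton polygon is met, this is the same monomial $z^Mw^N$ for all such $\omega$. We normalize its coefficient to one and say that $F$ has \emph{type} $(M,N)$. All exponents of $F/(z^Mw^N)$ lie in the cone
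\[
\Gamma=\{(i,j)\in\mathbb Z^2:\ i+3j\le0,\ 3i+j\le0\}.
\]

Put $t=q_0w$. In the variables $(z,t)$ the symbol is $q_0P_1$, where
\begin{equation}\label{peps}
P_\epsilon=s^4-12sr+\sum_{i=1}^4\epsilon^{2i}q_0^{i-1}q_is^{4-i}r^i.
\end{equation}
The invariant of $P_\epsilon$ is $\epsilon^8I$. From now on $z$ has weight $1$ and $t$ has weight $3$. The top part of $F$ is then $w^N\theta(z,t)$, where $\theta=z^M+\cdots$ is a homogeneous polynomial with $P_0(D)\theta\cdot\theta=0$. Thus $u=(\ln\theta)_{zz}$ satisfies
\begin{equation}\label{kdv}
u_{zz}+6u^2=12(\ln\theta)_{zt},
\end{equation}
which is the integrated KdV equation. Expansion at $z=\infty$ shows that (\ref{kdv}) determines $\theta$ from $M$.

The roots of $\theta$ are $\psi_j=\rho_jt^{1/3}$. Put $X=X_j=z-\psi_j$. A root of multiplicity $\mu$ contributes $6\mu(\mu-1)X^{-4}$ to (\ref{kdv}), so all roots are simple for $t\neq0$. The coefficients of $X^{-2}$ and $X^{-1}$ then give the familiar expansion \cite{amm}
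\begin{equation}\label{laurent}
u=-X^{-2}+u_0+u_2X^2+\cdots,\qquad u_0=-\psi_j'.
\end{equation}

\section{Higher-order Lump Waves}

\subsection{The obstruction for $I\neq0$}

Let $I\ne0$, and let $F$ have type $(M,N)$ with $M\ge2$. The function $\epsilon^{M+3N}F(z/\epsilon,t/\epsilon^3)$ solves the equation with symbol $P_\epsilon$. As $\epsilon\to0$ it tends to a multiple of $t^N\theta$. By Lemma \ref{lem:id}, $\mathcal C$ vanishes on its zero curve near $(\rho_j,1)$ for small $\epsilon\ne0$. By continuity, $\mathcal C=0$ at $(\rho_j,1)$ for the function $t^N\theta$ and the symbol $P_0$.

To evaluate $\mathcal C$ there, write
\[
t^N\theta=X\exp\big(g_0(t)+g_1(t)X+\tfrac12u_0X^2+O(X^4)\big).
\]
For $P_0$ we have $Y_1=Y_2=0$, $\kappa=u_0'$, $\lambda=u_0''$, $\delta=-12u_0^2-24g_1'$, and
\[
f_{40}=0,\quad f_{31}=3u_0',\quad f_{22}=2(g_1''+u_0u_0'),\quad f_{13}=g_0'''+3u_0'g_1'+u_0''g_1.
\]
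Therefore
\[
\mathcal C/12=(g_1'')^2+2u_0u_0'g_1''-u_0'g_0'''-5(u_0')^2g_1'-u_0'u_0''g_1.
\]
By homogeneity, $u_0=-\frac13\rho_jt^{-2/3}$, $g_1=\sigma_jt^{-1/3}$ and $g_0'=d/(3t)$, where
\[
\sigma_j=\sum_{k\ne j}\frac1{\rho_j-\rho_k},\qquad d=M+3N-1.
\]
At $t=1$ this gives $\mathcal C=\frac{16}{27}(4\sigma_j^2+2\rho_j^2\sigma_j-3d\rho_j)$. Hence
\begin{equation}\label{root}
4\sigma_j^2+2\rho_j^2\sigma_j-3d\rho_j=0\qquad(j=1,\dots,M).
\end{equation}

We multiply (\ref{root}) by $\rho_j^2$ and sum over $j$. Homogeneity of $\theta$ gives $\sum\rho_j=\sum\rho_j^2=0$. The coefficient of $z^{-4}$ in (\ref{kdv}) gives $\Sigma:=\sum\rho_j^3=M(M-1)/2$. By (\ref{laurent}), $\sum_{k\ne j}(\rho_j-\rho_k)^{-2}=\rho_j/3$. Also, for three distinct indices, the cyclic sum of $\rho_j^2/[(\rho_j-\rho_k)(\rho_j-\rho_l)]$ is one. Consequently
\[
\sum_j\rho_j^2\sigma_j^2=\frac\Sigma3+2\binom M3=\frac{2M-3}3\,\Sigma,\qquad
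\sum_j\rho_j^4\sigma_j=\sum_{j<k}\frac{\rho_j^4-\rho_k^4}{\rho_j-\rho_k}=(M-2)\Sigma.
\]
The sum of the equations (\ref{root}) is thus $\frac13\Sigma\,(5M-27N-15)=0$. Exchanging $z$ and $w$ as well, we find that every polynomial solution obeys
\[
M(M-1)(5M-27N-15)=0=N(N-1)(5N-27M-15).
\]
The relations $5M=27N+15$ and $5N=27M+15$ cannot both hold, and the first is impossible for $N=1$. So either $M,N\le1$, or the type is $(3,0)$ or $(0,3)$. Substituting the few monomials allowed by $\Gamma$ completes the proof of our first theorem.

\begin{theorem}\label{thm:no}
Let $q_0q_4\ne0$ and $I\neq0$. Up to translations and constant factors, the nonzero polynomial solutions of (\ref{normal}) are
\[
1,\qquad z,\qquad w,\qquad zw+\tfrac16q_2,\qquad z^3+\tfrac16q_1z-q_0w,\qquad w^3+\tfrac16q_3w-q_4z.
\]
In particular, there is no higher-order lump.
\end{theorem}

\subsection{Polynomial solutions of every order for $I=0$}

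Now let $I=0$. We construct series solutions that are polynomial in $z$, do the same for $w$, and then match the two. Logarithms are allowed along the way: $\ln t$ denotes a symbol of weight zero with $t\partial_t\ln t=1$, which we identify with $\ln w$.

\paragraph{Step 1: the linearized equation}
Let $\theta$ be as in Section \ref{sec:lead}. Then
\[
P_0(D)\theta\cdot(\theta v)=\theta^2Lv,\qquad Lv=v_{zzzz}+12uv_{zz}-12v_{zt}.
\]
For $v=\sum_jc_j(t)/X_j$, comparison of principal parts using (\ref{laurent}) gives
\begin{equation}\label{Lv}
Lv=\sum_j\left(\frac{12(\Delta c)_j}{X_j^2}+\frac{72(Hc)_j}{X_j}\right),
\end{equation}
where
\[
(\Delta c)_j=c_j'-2\sum_{k\ne j}\frac{c_k}{(\psi_j-\psi_k)^3},\qquad(Hc)_j=\sum_{k\ne j}\frac{c_k-c_j}{(\psi_j-\psi_k)^4}.
\]
Define $S_j[h]=\Res(u_zh)-\frac d{dt}\Res h$, with residues taken at $z=\psi_j$. Integration by parts and $u_{zzz}+12uu_z=12u_t$ show that, for every $v$ with at most a pole there,
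\[
\Res(u_zLv)=12\frac d{dt}\Res(uv_{zz})=\frac d{dt}\Res Lv.
\]
Thus $S_j[Lv]=0$. Moreover, a direct expansion gives
\begin{equation}\label{S}
S_j\Big[\sum_k\big(\mu_kX_k^{-2}+\nu_kX_k^{-1}\big)\Big]=(6H\mu-\Delta\nu)_j.
\end{equation}
Applying (\ref{S}) to (\ref{Lv}) shows that $H\Delta=\Delta H$.

The operator $t\Delta$ is $t\partial_t$ plus a constant antisymmetric matrix. Its kernel $\mathcal N$ therefore has dimension $M$ and is graded by weight. The product $\sum c_j\tilde c_j$ is a constant, nondegenerate bilinear form on $\mathcal N$, which pairs opposite weights. The operator $H$ acts symmetrically on $\mathcal N$ and lowers weights by four.

Let $V$ be the space of functions $v=\sum c_j/X_j$ with $c\in\mathcal N\cap\ker H$, that is, with $Lv=0$. Suppose a homogeneous $v\in V$ begins with $e(t)z^{-k}$ at infinity, where $k\geq1$. The coefficient of $z^{-k-1}$ in $Lv=0$ gives $e'=0$. Hence $V=\bigoplus_{k\ge1}V_k$, where $V_k$ has weight $-k$ and dimension at most one. The corresponding vectors $c$ have weight $1-k\le0$. Since $H\mathcal N$ is the orthogonal complement of $\mathcal N\cap\ker H$, we obtain
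\begin{equation}\label{range}
\text{every element of $\mathcal N$ of negative weight lies in $H\mathcal N$.}
\end{equation}

To find $V$ we use the KdV recursion operator \cite{olver}. It states that if $Lv=0$, then $y=v_{zzzz}+8uv_{zz}+4u_zv_z$ solves $12y_t=y_{zzz}+12(uy)_z$. For $v\in V$, the principal part of $y$ at $\psi_j$ is a multiple of $X_j^{-3}$: the terms in $X_j^{-5}$ and $X_j^{-2}$ cancel, there is none in $X_j^{-4}$, and the residue is $24(Hc)_j=0$. So $y=\tilde v_{zz}$ with $\tilde v\in V$. If $v=z^{-k}+\cdots$, then
\[
\tilde v=\frac{k\,[(k+1)(k+3)-8M]}{k+3}\,z^{-k-2}+\cdots.
\]
Because $V$ is finite-dimensional, every chain $V_k\to V_{k+2}\to\cdots$ must reach a zero of this coefficient. For $M\ge1$ one such chain starts from $\theta_z/\theta\in V_1$. It follows that
\begin{equation}\label{V}
M=\tfrac12m(m+1),\qquad V_k\ne0\iff k\in\{1,3,\dots,2m-1\},
\end{equation}
and that $V$ consists of rational functions of $z$ and $t$. The condition on $M$ is classical \cite{amm}. Conversely, a homogeneous polynomial solution $\theta=z^M+\cdots$ of (\ref{kdv}) exists for every such $M$ \cite{am}.

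\paragraph{Step 2: solutions that are polynomial in $z$}
Fix $M=m(m+1)/2$, an integer $N\ge0$, numbers $\tau=(\tau_1,\tau_3,\dots,\tau_{2m-1})$, and a formal series $b(w)=\sum_{l\ge1}b_lw^{-l}$. We look for a formal solution
\begin{equation}\label{one}
F=w^N(\theta+\theta_1+\theta_2+\cdots),\qquad\theta_k\in\mathbb C[z,t^{\pm1},\ln t]\ \text{of weight }M-k.
\end{equation}
Expand $\varphi=\ln(F/z^Mw^N)$ at $z=\infty$. We require that its terms independent of $z$ sum to $b(w)$. Its terms independent of $w$ form a series $a(z)=\sum_{k\ge1}a_kz^{-k}$, and we require $a_k=\tau_k$ for odd $k<2m$.

Suppose that $\theta_1,\dots,\theta_{k-1}$ have been found. The equation for $v=\theta_k/\theta$ is $Lv=h$, where $h$ is known, has weight $-k-4$, and $\theta^2h$ is a polynomial in $z$.

We first show that $S_j[h]=0$. Since $L(X^l)=(l+1)l(l-1)(l-6)X^{l-4}+\cdots$, there is a local function $v_*=\sum_{l=2}^5v_l(t)X^l$ with $h-Lv_*=O(X^2)$. Apply Lemma \ref{lem:id} to the symbol $P_\epsilon$ and the function
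\[
t^N\big(\theta+\epsilon\theta_1+\dots+\epsilon^{k-1}\theta_{k-1}+\epsilon^k\theta v_*\big).
\]
Here $B=\epsilon^kB_*+O(\epsilon^{k+1})$, with $B_*=2t^{2N}\theta^2(Lv_*-h)=O(X^4)$. The right side of (\ref{id}) vanishes because $I=0$. Dividing by $\epsilon^k$ and letting $\epsilon\to0$ gives $\partial_z^4B_*=0$ on $X=0$. Thus $h-Lv_*=O(X^3)$, and so $S_j[h]=S_j[Lv_*]=0$.

We now solve $Lv=h$. The polynomial part of $h$ is that of $L\pi$ for some $\pi=\sum_l\pi_l(t)z^l$ of weight $-k$. Indeed, the $\pi_l$ with $l\geq1$ are found successively, from the top, by integration in $t$. What remains is
\[
h-L\pi=\sum_j\big(\mu_jX_j^{-2}+\nu_jX_j^{-1}\big),\qquad 6H\mu=\Delta\nu,
\]
by (\ref{S}). Since logarithms are allowed, $12\Delta c=\mu$ has a solution of weight $1-k$. Then $\nu-72Hc$ lies in $\mathcal N$ and has weight $-k-3$. By (\ref{range}), we can add to $c$ an element of $\mathcal N$ of weight $1-k$ so that also $72Hc=\nu$. By (\ref{Lv}), $v=\pi+\sum c_j/X_j$ solves $Lv=h$. Any fractional powers of $t$ in $\theta v$ can be discarded, because $\theta^2h$ contains none.

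The solution $v$ is unique up to a function $\pi_0(t)$ of weight $-k$ and an element of $V_k$. The first is fixed by $b$, and by (\ref{V}) the second is fixed by $\tau$. Hence (\ref{one}) exists and is unique.

At each stage, $\theta_k$ is obtained by applying a fixed linear map to $\theta^2h$ and to the prescribed coefficients. By induction,
\begin{equation}\label{dep}
a_k\ \text{is a polynomial in }\tau,\ \text{the }q_0^{i-1}q_i\ (1\le i\le4),\ \text{and the }q_0^lb_l\text{ with }3l\le k.
\end{equation}

\paragraph{Step 3: matching}
For $F=z^Mw^Ne^\varphi$, equation (\ref{normal}) reads
\begin{equation}\label{goursat}
12zw\,\varphi_{zw}=zw\,\frac{Q(D)F\cdot F}{2F^2}.
\end{equation}
Consider formal sums of terms $z^iw^j$ times polynomials in $\ln z$ and $\ln w$, with $(i,j)\in\Gamma\setminus\{0\}$. The fraction in (\ref{goursat}) consists of fourth derivatives of $\ln F$ and products of two second derivatives. The part of the right side containing $q_l$ shifts exponents by $(l-3,1-l)\in\Gamma\setminus\{0\}$. The operator $zw\,\partial_z\partial_w$ maps each space $z^iw^j\mathbb C[\ln z,\ln w]$ onto itself, and its kernel consists of the terms that involve one variable only. By induction on $-(i+j)$, for any $a(z)$ and $b(w)$ there is a solution $\varphi[a,b]$ whose one-variable terms are $a(z)+b(w)$. Its coefficients are polynomials in those of $Q$, $a$ and $b$.

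The series $\varphi$ of Step 2 equals $\varphi[a,b]$. To see this, order exponents first by $i+3j$ and then by $i$. Both series have only negative exponents in this order, with $i$ bounded above at each weight. If they differed, their difference would have a leading exponent. The shifts $(l-3,1-l)$ are negative, so by (\ref{goursat}) the leading term would be annihilated by $\partial_z\partial_w$. This is impossible, since the one-variable terms agree.

Now let $N=n(n+1)/2$ as well. Step 2 with $z$ and $w$ exchanged has parameters $\tau'\in\mathbb C^n$, and it expresses $b_k$ through the $a_l$ with $3l\le k$. These relations and (\ref{dep}) determine $a$ and $b$ uniquely, by induction on $k$. For this pair, $F=z^Mw^Ne^{\varphi[a,b]}$ contains no negative power and no logarithm of either variable. Its total degree is $M+N$, so it is a polynomial.

Conversely, any polynomial solution has the form (\ref{one}) in both variables. It is therefore the solution just constructed for its own values of $\tau$ and $\tau'$. We have proved the following.

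\begin{theorem}\label{thm:yes}
Let $q_0q_4\neq0$ and $I=0$. A polynomial solution of type $(M,N)$ exists if and only if $M=m(m+1)/2$ and $N=n(n+1)/2$ for some integers $m,n\ge0$. These solutions correspond bijectively to the points $(\tau,\tau')\in\mathbb C^{m+n}$. Their coefficients are polynomials in $\tau$, $\tau'$ and $q_0,\dots,q_4$.
\end{theorem}

\subsection{Nonsingularity and geometrical patterns}

Let $P$ be real with $G$ definite, $I=0$ and $q_2>0$. By uniqueness, the real solutions in Theorem \ref{thm:yes} are those with $m=n$ and $\tau'=\bar\tau$. We show that many of them are positive.

Let $\Theta(z,t)$ be a polynomial solution of (\ref{kdv}) whose top part is $\theta$, of degree $N=n(n+1)/2$. We call $p(z)=\Theta(z,0)$ an Adler--Moser polynomial \cite{am}. Assume that its roots $z_j$ are simple. By Section \ref{sec:lead}, $p(z)=\theta(z,1)$ is an example. Let $\tau$ be the coefficients of $z^{-1},z^{-3},\dots,z^{1-2n}$ in $\ln(p/z^N)$. Let $\Phi_\epsilon$ be the solution with parameters $(\tau,\bar\tau)$ for the quartic $\epsilon^2Q$. It depends polynomially on $\epsilon^2$.

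At $\epsilon=0$, all the quantities $q_0^{i-1}q_i$ and $q_0^lb_l$ in (\ref{dep}) vanish. For those values the series of Step 2 is $w^N\Theta$, so $a=\ln(p/z^N)$. Also $\varphi[a,b]=a+b$ when the quartic is zero. Hence
\[
\Phi_\epsilon=|p(z)|^2+\epsilon^2\Psi+O(\epsilon^4),
\]
where all corrections are polynomials of degree less than $2N$. The terms of order $\epsilon^2$ in the equation give
\[
24D_zD_w|p|^2\cdot\Psi=Q(D)|p|^2\cdot|p|^2.
\]
At $z=z_j$ this becomes $24|p'|^2\Psi=4q_2|p'|^4$, so $\Psi(z_j)=q_2|p'(z_j)|^2/6>0$. For small $\epsilon>0$, therefore, $\Phi_\epsilon>0$ on fixed small discs around the $z_j$. Outside these discs $|p|^2$ is at least a constant times $(1+|z|)^{2N}$, so $\Phi_\epsilon>0$ there as well.

The rescaled polynomial $F^\epsilon(z)=\epsilon^{-2N}\Phi_\epsilon(\epsilon z)$ solves (\ref{normal}) with the original $Q$. Positivity is an open condition among real polynomials with top-degree part $|z|^{2N}$. This proves the next theorem.

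\begin{theorem}\label{thm:real}
Let $P$ be real with $G$ definite, and let $q_0\ne0$, $q_2>0$ and $I=0$. For every $n\ge1$, the lumps of degree $n(n+1)$ form a nonempty open subset of the parameter space $\mathbb C^n$, and no other degrees occur. For every Adler--Moser polynomial $p$ of degree $N=n(n+1)/2$ with simple roots $z_j$, there are lumps $F^\epsilon$ of degree $2N$ such that, locally uniformly in $\zeta\in\mathbb C$,
\[
\epsilon^{2N-2}F^\epsilon(z_j/\epsilon+\zeta)\longrightarrow|p'(z_j)|^2\big(|\zeta|^2+q_2/6\big)\qquad(\epsilon\to0).
\]
\end{theorem}

Thus the wave contains $n(n+1)/2$ copies of the first-order lump, located at the magnified roots of $p$. The choices $p=z^3+\mathrm{const}$ and $p=z^6+\mathrm{const}\cdot z$ give the triangle and the centred pentagon seen in \cite{singh}. Such bound states are known for the Boussinesq equation \cite{gps,clarkson}, and we do not claim that case as new. The theorem shows that the same patterns occur for all these quartics.

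For $n=2$, matching coefficients gives all real solutions, up to translation, in the form
\begin{equation}\label{second}
\begin{aligned}
F={}&\left|z^3+\tfrac16q_1z-q_0\bar z+C\right|^2+\tfrac32q_2|z|^4+\tfrac12q_2^2|z|^2-\operatorname{Re}\left[\left(3q_1q_4+\tfrac56q_2q_3\right)z^2\right]\\
&+\tfrac{11}6q_0q_2q_4+\tfrac{61}{216}q_1q_2q_3+\tfrac5{12}\left(q_0q_3^2+q_1^2q_4\right)+\tfrac1{12}q_2^3,\qquad C\in\mathbb C.
\end{aligned}
\end{equation}
For the Boussinesq values $(q_0,q_1,q_2)=(3,12,18)$, with $z=\xi+i\eta$ and $C=0$, this is the known polynomial
\[
(\xi^2+\eta^2)^3+25\xi^4+90\xi^2\eta^2+17\eta^4-125\xi^2+475\eta^2+1875.
\]
The Hietarinta equation $(D_\xi^4-D_\xi D_\eta^3-D_\xi^2-D_\eta^2)F\cdot F=0$ has $(q_0,q_1,q_2)=(3+3i,\,12-6i,\,18)$. It therefore has nonsingular lumps of every order, with the second order given by (\ref{second}) for large $|C|$.

\subsection{Consequences for spatial-symmetric models}\label{sec:app}

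For equation (\ref{bil}), the invariant in the variables $\xi,\eta$ is $I=12\alpha_1\chi_1$. By the formula for the first-order lump in \cite{singh}, the conditions that $G$ is definite and $q_2>0$ read
\begin{equation}\label{cond}
c^2\chi_1^2<4\chi_2\chi_3,\qquad\chi_2\left(\alpha_1\chi_3^2+\chi_1\chi_2^2\right)<0.
\end{equation}
A root $s/r=\varrho e^{i\vartheta}$ of $G$ satisfies $\varrho^2=\chi_3/\chi_2$ and $2\varrho\cos\vartheta=c\chi_1/\chi_2$. It is also a root of $Q$ exactly when $\alpha_1\varrho^4e^{4i\vartheta}=-\chi_1$. The case $e^{4i\vartheta}=1$ contradicts (\ref{cond}). The case $e^{4i\vartheta}=-1$ means that
\begin{equation}\label{exc}
c^2\chi_1^2=2\chi_2\chi_3\qquad\text{and}\qquad\alpha_1\chi_3^2=\chi_1\chi_2^2.
\end{equation}
Theorems \ref{thm:no} and \ref{thm:real} now give the following.

\begin{corollary}
Assume (\ref{cond}), and that the two relations (\ref{exc}) do not both hold. The bilinear GSSNDW equation (\ref{bil}) has a higher-order lump if and only if $\alpha_1(\beta_1+\gamma_1)=0$. In that case it has lumps of every order. Otherwise its first-order lump is its only lump, up to translation and a constant factor.
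\end{corollary}

So the constraint imposed in \cite{singh} cannot be relaxed, except by taking $\alpha_1=0$ in its place or possibly on the set (\ref{exc}).

The criterion applies to other spatial-symmetric models as well, under the same hypotheses on $Q$ and $G$. The general quartic symmetric in $x$ and $y$ is
\[
k_0(D_x^4+D_y^4)+k_1(D_x^3D_y+D_xD_y^3)+k_2D_x^2D_y^2,
\]
and it has $I=12k_0^2-3k_1^2+k_2^2$. Travelling multi-lumps are therefore excluded when $k_1=0$, and they occur precisely on the cone $3k_1^2=12k_0^2+k_2^2$. For the symmetrized Hirota--Satsuma--Ito term $D_t(D_x^3+D_y^3)$, a wave of velocity $(c_1,c_2)$ has $I=9c_1c_2$. Its multi-lumps can thus travel only along a coordinate axis.

\section{Conclusions}

We have classified the polynomial solutions of the fourth-order bilinear equations (\ref{gen}). A single identity on the zero curve of $F$ accounts for both outcomes. For $I\ne0$ it imposes a constraint that bounds the degree by three. For $I=0$ it removes the obstruction to solving order by order, and yields lumps of every order with Adler--Moser patterns. In the GSSNDW model, the simultaneous presence of both fourth-order terms rules out travelling multi-lumps away from the set (\ref{exc}).

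Some cases are not covered. When $Q$ and $G$ share a factor, as on (\ref{exc}), the leading part is no longer governed by KdV, and we have not decided whether higher-order lumps exist. For $I=0$ and $q_2\le0$ we know all polynomial solutions, but not whether any of them is positive. Finally, our results concern polynomial $F$ in two travelling variables, and they do not address non-rational waves or lumps with different velocities.

\end{document}
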